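\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\newcommand{\al}{\alpha}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[The rank theorem for coprime automorphisms]{A short proof of the rank theorem for coprime automorphisms of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\al$ be a coprime automorphism of a finite group $G$, and suppose that every set of commutators $g^{-1}g^\al$ generates an $r$-generator subgroup. Acciarri, Guralnick and Shumyatsky proved that the rank of $[G,\al]$ is bounded in terms of $r$ and the order of $\al$. We give a short proof, in which the bound depends on $r$ alone. The main step shows that the abelian chief factors of $[G,\al]\langle\al\rangle$ have dimension at most $8r^2$.
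\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\al$ a coprime automorphism of $G$, that is, one whose order is prime to $|G|$. Write $I_G(\al)=\{g^{-1}g^\al\mid g\in G\}$, so that $[G,\al]=\langle I_G(\al)\rangle$. The rank $\rk(G)$ is the smallest number $k$ such that all subgroups of $G$ are $k$-generator. A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending on $a,b,\dots$ only.

Restrictions on the fixed points of $\al$ have long been known to control the structure of $G$; see Thompson \cite{tho} and, for restrictions on the rank, Khukhro \cite{khu}. Acciarri, Guralnick and Shumyatsky \cite{AGS} studied the following restriction on the commutators, where $r$ is a positive integer:
\begin{equation}
\text{every subset of $I_G(\al)$ generates an $r$-generator subgroup.}\tag{$*$}
\end{equation}
Their main theorem \cite[Theorem 1.1]{AGS} says that if $(*)$ holds and $\al$ has order $e$, then $[G,\al]$ has $(e,r)$-bounded rank. The case $e=2$ goes back to \cite{AS}. We give a short proof of this theorem. Since $e$ never enters the estimates, we obtain it in the following form.

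\begin{theorem}\label{main}
If a coprime automorphism $\al$ of a finite group $G$ satisfies $(*)$, then the rank of $[G,\al]$ is $r$-bounded.
\end{theorem}

A bound depending only on $r$ was obtained earlier by Acciarri, Guralnick, Khukhro and Shumyatsky \cite[Theorem 1.4]{AGKS}. They allow any coprime group of automorphisms $A$ and impose the hypothesis on all the commutators $g^{-1}g^a$ with $a\in A$. Their proof builds on the theorem of \cite{AGS} and adds a result of Hall--Higman type. The later papers \cite{AGKS2,AGKS3} use their theorem as a tool.

The proof in \cite{AGS} treats nilpotent, soluble and arbitrary groups in turn. It bounds Fitting heights, constructs bounded generating sets inside $I_G(\al)$, and ends with an induction along a normal series. Here we bound the dimensions of the abelian chief factors directly, by Clifford's theorem (Proposition \ref{chief}). If $G=[G,\al]$ and $O_{p'}(G)=1$, this bounds the rank of $G/O_p(G)$ in one step, and only $O_p(G)$ remains. Two elementary counting arguments, Lemmas \ref{perm} and \ref{psl}, take the place of the character theory. As a result we do not need the Hartley--Isaacs theorem \cite{HI}, Zassenhaus's theorem on soluble linear groups, critical subgroups, the character table of $\mathrm{PGL}_2(q)$, or lists of maximal subgroups of simple groups.

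The proof still depends on the classification of finite simple groups. Apart from textbook material, it quotes only the three general results on rank in Theorem \ref{quoted}, all of which are also used in \cite{AGS}. No result of \cite{AGS} or its sequels is assumed. Some of their ideas are reused, and we point these out where they occur.

\section{Preliminary results}

Groups are finite, simple groups are nonabelian, and a semisimple group is a direct product of simple groups. The automorphism induced by $\al$ on an invariant section is again denoted by $\al$. The next lemma is standard \cite[Chapters 3 and 4]{isaacs}.

\begin{lemma}\label{coprime}
Let $\al$ be a coprime automorphism of a group $G$.
\begin{itemize}
\item[(i)] We have $[G,\al,\al]=[G,\al]$. In particular, if $\al$ centralizes every factor of an $\al$-invariant normal series of $G$, then it centralizes $G$.
\item[(ii)] If $G$ is a $p$-group and $\al$ centralizes $G/\Phi(G)$, then it centralizes $G$.
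\end{itemize}
\end{lemma}

We use the basic properties of the generalized Fitting subgroup $F^*(G)=F(G)E(G)$, for which see \cite[Chapter 9]{isaacs}. The components of $G$ are perfect and normal in $F^*(G)$, their images are the simple factors of the semisimple group $E(G)/Z(E(G))$, and $C_G(F^*(G))\le F(G)$.

An elementary abelian section $V$ is regarded as a vector space over the prime field. If $Y=\langle y_1,\dots,y_t\rangle$ acts on $V$, then
\begin{equation}\label{sum}
[V,Y]=[V,y_1]+\dots+[V,y_t].
\end{equation}
If $M/N$ is an $\al$-invariant section of $G$, every element of $I_{M/N}(\al)$ lifts to an element of $I_M(\al)$. Hence $(*)$ is inherited by such sections. In particular, $(*)$ implies
\begin{equation}\label{dim}
\dim[V,\al]\le r
\end{equation}
for every $\al$-invariant elementary abelian section $V$ of $G$.

Recall that $\rk(G)\le\rk(N)+\rk(G/N)$ for $N\trianglelefteq G$, and that a $d$-generator nilpotent group of class $c$ has $(c,d)$-bounded rank. We also need the following results.

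\begin{theorem}\label{quoted}
Let $H$ be a group.
\begin{itemize}
\item[(i)] {\rm(Guralnick \cite{gur}, Lucchini \cite{luc}.)} If all Sylow subgroups of $H$ have rank at most $k$, then $\rk(H)\le k+1$.
\item[(ii)] {\rm(Lubotzky and Mann \cite{LM}; see \cite[Theorem 2.9]{DDMS}.)} If $H$ is a powerful $p$-group, in particular if $H$ is a $p$-group with $H'\le H^{p^2}$, then $\rk(H)=\rk(H/\Phi(H))$.
\item[(iii)] {\rm(Lubotzky and Mann \cite{LM}, Kurdachenko and Shumyatsky \cite{KS}.)} If $H/Z(H)$ has rank $k$, then $H'$ has $k$-bounded rank.
\end{itemize}
\end{theorem}

\begin{lemma}\label{linear}
For every prime $p$, the rank of $\mathrm{GL}_m(p)$ is $m$-bounded.
\end{lemma}
\begin{proof}
A Sylow $p$-subgroup has order at most $p^{m^2}$. Any other Sylow subgroup is monomial over the algebraic closure of $\F_p$, so it has an abelian normal subgroup of rank at most $m$ and index at most $m!$. Now apply Theorem \ref{quoted}(i).
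\end{proof}

The next lemma replaces \cite[Lemmas 2.4 and 2.5]{AGS}. Its first step is the familiar separation of a set from one of its translates; compare \cite{BBMN}.

\begin{lemma}\label{perm}
Let $\al$ be a coprime automorphism of a group $G=[G,\al]$. Suppose that $\Gamma=G\rtimes\langle\al\rangle$ acts transitively on a set $\Omega$ with $|\Omega|>1$. If $\al$ moves exactly $m$ points, then $|\Omega|\le m^2$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the set of points moved by $\al$. It is nonempty, because the conjugates of $\al$ generate $\Gamma$. The average of $|\Delta\cap\Delta^g|$ over $g\in\Gamma$ is $m^2/|\Omega|$. So if $|\Omega|>m^2$, then $\Delta\cap\Delta^g=\emptyset$ for some $g$. The element $\al^{-1}\al^g$ of $G$ then agrees with $\al^{-1}$ on $\Delta$. It therefore has a nontrivial cycle whose length divides both $|\al|$ and $|G|$, a contradiction.
\end{proof}

\section{Simple and semisimple groups}

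We begin with $\mathrm{PSL}_2(q)$. The following lemma is all that we need in place of the character computation in \cite[Lemma 3.1]{AGS}.

\begin{lemma}\label{psl}
Let $q$ be odd, and let $\al\ne1$ be a field automorphism of odd order of $L=\mathrm{PSL}_2(q)$. Then $I_L(\al)$ contains an involution.
\end{lemma}
\begin{proof}
Let $\al$ act entrywise on the $2\times2$ matrices over $\F_q$, and consider the symmetric bilinear form
$$B(x,y)=x_{11}y_{22}+x_{22}y_{11}-x_{12}y_{21}-x_{21}y_{12}.$$
We have $B(x,x)=2\det x$, and $B(x,y)=\det x\cdot\operatorname{tr}(x^{-1}y)$ if $x$ is invertible. Choose an orthogonal basis consisting of matrices over the prime field. In the corresponding coordinates,
$$B(x,x)=\sum_{i=1}^4c_ix_i^2,\qquad B(x,x^\al)=\sum_{i=1}^4c_ix_ix_i^\al .$$
If $t\in\F_q^*$ satisfies $tt^\al=1$, then $t$ is fixed by $\al^2$, hence by $\al$, and so $t=\pm1$. Thus the endomorphisms $t\mapsto t^2$ and $t\mapsto tt^\al$ of the cyclic group $\F_q^*$ have the same kernel, and so they take each value equally often. It follows that the equations $B(x,x)=0$ and $B(x,x^\al)=0$ have the same number of solutions.

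If $a\ne a^\al$, the matrix $x=\left(\begin{smallmatrix}1&a\\ a&a^2\end{smallmatrix}\right)$ satisfies the first equation but not the second, since $B(x,x^\al)=(a-a^\al)^2$. Hence some matrix $g$ satisfies the second but not the first. This means that $g$ is invertible and $g^{-1}g^\al$ has trace zero, so the image of $g^{-1}g^\al$ in $\mathrm{PGL}_2(q)$ is an involution.

Finally, $\F_q$ has odd degree over the fixed field of $\al$, so there is $\lambda\ne0$ in that field such that $\lambda\det g$ is a square in $\F_q$. Replacing $g$ by $\operatorname{diag}(\lambda,1)g$ puts the image of $g$ in $L$ and does not change $g^{-1}g^\al$.
\end{proof}

Now let $S$ be a simple group with a coprime automorphism $\al\ne1$. By the classification, $S$ is of Lie type over a field of order $q=\ell^f$, where $\ell$ is a prime, and after conjugation in $\operatorname{Aut}(S)$ we can take $\al$ to be a field automorphism. Its order is odd and divides $f$, so $q\ge8$. Let $n$ be the twisted Lie rank and $U$ the standard Sylow $\ell$-subgroup. Let $X_1,\dots,X_n\le U$ be the fundamental root subgroups and $X_{-1},\dots,X_{-n}$ their opposites. All these subgroups are $\al$-invariant. We use the following standard facts; see \cite[Chapter 2]{GLS} and \cite{carter}.
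\begin{itemize}
\item[(a)] The subgroups $L_i=\langle X_i,X_{-i}\rangle$ generate $S$, and $X_{-i}$ is conjugate to $X_i$. Each $L_i/Z(L_i)$ is one of $\mathrm{PSL}_2(q^j)$ with $j\le3$, $\mathrm{PSU}_3(q)$, $\mathrm{Sz}(q)$, ${}^2\mathrm{G}_2(q)$, and $\al$ induces a nontrivial field automorphism on it.
\item[(b)] The quotient $X_i/\Phi(X_i)$ is the additive group of a field $k_i\supseteq\F_q$, on which $\al$ acts as a nontrivial field automorphism. The diagonal subgroup of $L_i$ acts on it as the multiplications by a subgroup $D_i$ of index at most $3$ in $k_i^*$. (In the four cases of (a) the index is $(2,q-1)$, $(3,q+1)$, $1$, $1$.)
\item[(c)] The Levi decompositions of the minimal parabolic subgroups give $\al$-equivariant homomorphisms $U\to X_i$ which are the identity on $X_i$ and trivial on the other fundamental root subgroups. Hence $k_1\oplus\dots\oplus k_n$ is an $\al$-invariant quotient of $U$.
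\item[(d)] The adjoint representation, viewed over $\F_\ell$, embeds $S$ in $\mathrm{GL}_m(\ell)$ for some $(n,f)$-bounded $m$.
\end{itemize}

\begin{lemma}\label{simple}
Let $S$ be a simple group with a coprime automorphism $\al\ne1$ satisfying $(*)$. Then $S$ has $r$-bounded rank and is generated by at most $4r$ conjugates of elements of $I_S(\al)$. Moreover, $I_S(\al)$ contains an element of even order.
\end{lemma}
\begin{proof}
Put $d_i=\dim_{\F_\ell}k_i$. The fixed points of $\al$ in $k_i$ form a proper subfield, so $\dim[k_i,\al]\ge d_i/2$. By (c) and \eqref{dim},
$$nf\le d_1+\dots+d_n\le2r.$$
So the rank of $S$ is $r$-bounded by (d) and Lemma \ref{linear}.

The multiplicative group of a proper subfield of $k_i$ has index at least $\sqrt{|k_i|}+1>3$ in $k_i^*$. The $\F_\ell$-span of $D_i$ is a subfield, and so it equals $k_i$. By (b) we can choose $x_i\in I_{X_i}(\al)$ outside $\Phi(X_i)$. Then the conjugates of $x_i$ under the diagonal subgroup span $X_i/\Phi(X_i)$, so $d_i$ of them generate $X_i$. By (a), $S$ is generated by $2(d_1+\dots+d_n)\le4r$ conjugates of the $x_i$.

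If $\ell=2$, then $x_1$ has even order. For odd $\ell$ we reduce to $\mathrm{PSL}_2$, as in \cite[Section 3]{AGS}. In $\mathrm{PSU}_3(q)$ the centres of the two opposite root subgroups generate $\mathrm{SL}_2(q)$. In ${}^2\mathrm{G}_2(q)$ the centralizer of an $\al$-fixed involution has derived subgroup $\mathrm{PSL}_2(q)$. These subgroups are normalized but not centralized by $\al$. So by (a), in every case $S$ has an $\al$-invariant section $\mathrm{PSL}_2(q^j)$ on which $\al$ acts nontrivially, and hence as a conjugate of a field automorphism. The involution given by Lemma \ref{psl} lifts to an element of even order in $I_S(\al)$.
\end{proof}

The passage to semisimple groups uses the projection and involution arguments of \cite[Section 4.3]{AGS} and \cite[Section 3.2]{AGKS}.

\begin{lemma}\label{semi}
Let $N$ be a semisimple group with a coprime automorphism $\al$ satisfying $(*)$, and let $\mathcal S$ be the set of simple factors of $N$ not centralized by $\al$.
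\begin{itemize}
\item[(i)] Each $S\in\mathcal S$ has $r$-bounded rank and lies in a subgroup generated by at most $4r$ conjugates of elements of $I_N(\al)$.
\item[(ii)] We have $|\mathcal S|\le2r$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{simple} we may assume that $S^\al\ne S$. Every subgroup $H\le S$ is the projection of $\langle h^{-1}h^\al\mid h\in H\rangle\le S\times S^\al$, so $\rk(S)\le r$. Write $S=\langle y_1,\dots,y_r\rangle$ with $y_1\ne1$, put $x_i=y_i^{-1}y_i^\al$, and choose $z\in S$ not commuting with $y_1$. The subgroup $Y=\langle x_1,\dots,x_r,x_1^z\rangle$ projects onto $S$, so $Y\cap S$ is normal in $S$. This intersection contains $x_1^{-1}x_1^z=[y_1^{-1},z]\ne1$. Hence $S\le Y$.

(ii) Consider an $\al$-orbit of length $k$ in $\mathcal S$. We claim that the product of its members contains an abelian subgroup which is generated by elements of $I_N(\al)$ and whose Sylow $2$-subgroup has rank at least $k/2$. For $k=1$ this follows from Lemma \ref{simple}. For $k\ge2$, take an involution $t$ in one member and put $t_i=t^{\al^i}$. Then $t_0t_1,\dots,t_{k-2}t_{k-1}$ are $k-1$ independent commuting involutions in $I_N(\al)$, which proves the claim. Applying $(*)$ to the direct product of these abelian subgroups over all orbits gives $|\mathcal S|/2\le r$.
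\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{coprime}(i) we may replace $G$ by $[G,\al]$. So in this section $\al$ is a coprime automorphism of $G=[G,\al]$ satisfying $(*)$, and $\Gamma=G\rtimes\langle\al\rangle$. These assumptions pass to quotients of $G$ by $\al$-invariant normal subgroups. Note that $G$ is an $r$-generator group.

By a \emph{normal section} we mean a quotient $M/N$, where $N\le M\le G$ and both $M$ and $N$ are normal in $\Gamma$. We call it \emph{central} if $\Gamma$ centralizes it. Since the conjugates of $\al$ generate $\Gamma$, \emph{a normal section centralized by $\al$ is central}. This remark will be used repeatedly.

\subsection{Semisimple sections and chief factors}

\begin{lemma}\label{aut}
If $N$ is a semisimple normal section, then $\operatorname{Aut}(N)$ has $r$-bounded rank.
\end{lemma}
\begin{proof}
Let $\Omega$ be a $\Gamma$-orbit on the simple factors of $N$, and let $m_\Omega$ be the number of its members not centralized by $\al$. The product of the members of $\Omega$ is a noncentral normal section, so $m_\Omega\ge1$. Hence these members have $r$-bounded rank by Lemma \ref{semi}(i), and $|\Omega|\le m_\Omega^2$ by Lemma \ref{perm}. By Lemma \ref{semi}(ii) the sum of the $m_\Omega$ is at most $2r$, so $N$ has at most $4r^2$ simple factors $S$.

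Thus $\prod_S\operatorname{Aut}(S)$ is a normal subgroup of index at most $(4r^2)!$ in $\operatorname{Aut}(N)$. The lemma follows because $\operatorname{Out}(S)$ has rank at most $5$ for every simple group $S$. (It has a subnormal series with at most five factors, all cyclic; see \cite[Section 2.5]{GLS} for groups of Lie type. For the other simple groups its order is at most $4$.)
\end{proof}

The next proposition is the main step. The device of bounding the dimension of a module through generation by a few conjugates is well known; see, for example, \cite{HLS}.

\begin{proposition}\label{chief}
Let $V$ be an elementary abelian normal section on which $\Gamma$ acts irreducibly. Then $\dim V\le8r^2$.
\end{proposition}
\begin{proof}
Put $H=G/C_G(V)$. If $H=1$, then either $V=[V,\al]$ or $\dim V=1$, and we are done by \eqref{dim}. So let $H\ne1$ and $N=F^*(H)$. We claim that $N$ has a normal subgroup $K\ne1$ contained in a subgroup $Y$ generated by at most $4r$ conjugates of elements of $I_H(\al)$.

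Suppose first that $E=E(H)\ne1$. Then $\al$ does not centralize the nonabelian normal section $E/Z(E)$. By Lemma \ref{semi}(i) there are a component $K$ and a subgroup $Y\le E$ of the required form such that $K\le YZ(E)$. Then $K=K'\le Y$. Suppose now that $E=1$, so that $N$ is nilpotent. If $\al$ centralized $N$, we would have $H=C_H(N)\le N$ and so $H=[H,\al]=1$. Hence $K=[Q,\al]\ne1$ for some Sylow subgroup $Q$ of $N$. This subgroup is normal in $N$. By $(*)$ and the Burnside basis theorem it is generated by at most $r$ elements of $I_Q(\al)$, so we can take $Y=K$. The claim is proved.

Since $g^{-1}g^\al\in\langle\al^g,\al\rangle$, the group $K$ lies in a subgroup generated by at most $8r$ conjugates of $\al$. By \eqref{sum} and \eqref{dim}, $\dim[V,K]\le8r^2$.

By Clifford's theorem $V=W_1\oplus\dots\oplus W_k$, where the homogeneous components $W_i$ for $N$ are transitively permuted by $\Gamma$. If $k=1$, then $K$ acts nontrivially on every irreducible $N$-submodule of $V$. As $K\trianglelefteq N$, it follows that $V=[V,K]$, and we are done.

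Let $k>1$, put $w=\dim W_1$, and suppose that $\al$ moves exactly $m$ of the $W_i$. On the sum of an $\al$-orbit of $j\ge2$ components, a fixed vector of $\al$ is determined by its projection to one component. So this orbit contributes at least $(j-1)w\ge jw/2$ to $\dim[V,\al]$. Hence $mw\le2r$, and Lemma \ref{perm} gives $\dim V=kw\le m^2w\le4r^2$.
\end{proof}

\subsection{Normal $p$-subgroups}

Let $p$ be a prime and $P=O_p(G)$. We write $[V,{}_iP]$ for $[V,P,\dots,P]$ with $i$ copies of $P$, and $\gamma_i(P)$ for the terms of the lower central series. Part (ii) of the next lemma is a version of \cite[Lemma 4.1]{AGS}.

\begin{lemma}\label{module}
Let $V$ be a normal section which is an elementary abelian $p$-group. Then
\begin{itemize}
\item[(i)] a $\Gamma$-composition series of $V$ has at most $r$ noncentral factors;
\item[(ii)] $[V,{}_{2r+1}P]$ is trivial;
\item[(iii)] $\dim[V,\Gamma]\le8r^3(r+1)$.
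\end{itemize}
\end{lemma}
\begin{proof}
Each noncentral factor contributes at least $1$ to $\dim[V,\al]$, so (i) follows from \eqref{dim}.

A run of consecutive central factors forms a section which is centralized by $\al$, by Lemma \ref{coprime}(i), and is therefore central. Merging each run, we get a series of length at most $2r+1$ whose factors are central or irreducible. The normal $p$-subgroup $P$ centralizes all of them, and (ii) follows.

For (iii), let $W/W_0$ be a factor of the composition series. If it is central, then $[W,\al]=[W,\al,\al]\le[W_0,\Gamma]$. So $W/[W_0,\Gamma]$ is central, that is, $[W,\Gamma]=[W_0,\Gamma]$. If it is noncentral, apply \eqref{sum} to $r+1$ generators of $\Gamma$. With Proposition \ref{chief} this gives
$$\dim[W,\Gamma]-\dim[W_0,\Gamma]\le(r+1)\dim(W/W_0)\le8r^2(r+1).$$
By (i), the second case occurs at most $r$ times.
\end{proof}

As in \cite[Section 4.1]{AGS}, we now look for a powerful term of the lower central series. It is enough to test this property in a metabelian quotient.

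\begin{lemma}\label{power}
If $P$ is a $d$-generator group, then its rank is $(d,r)$-bounded.
\end{lemma}
\begin{proof}
Put $c=2r+1$ and $N=\gamma_{4c}(P)$. The group $N/N^{p^2}N''$ is metabelian of exponent dividing $p^2$, so it has a characteristic series with four elementary abelian factors. Applying Lemma \ref{module}(ii) to each of them, we get
$$N'=[N,\gamma_{4c}(P)]\le[N,{}_{4c}P]\le N^{p^2}N''.$$
So the derived subgroup of the $p$-group $N/N^{p^2}$ is perfect, and hence trivial. By Theorem \ref{quoted}(ii), $\rk(N)=\rk(N/\Phi(N))$. Lemma \ref{module}(ii) also gives $\gamma_{5c}(P)=[N,{}_cP]\le\Phi(N)$. Therefore
$$\rk(P)\le\rk(P/N)+\rk(N/\Phi(N))\le2\rk(P/\gamma_{5c}(P)).$$
The last quotient is a $d$-generator group of class less than $5c$, so its rank is $(d,r)$-bounded.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{quoted}(i) it suffices to bound, in terms of $r$ alone, the rank of a Sylow $p$-subgroup of $G$ for an arbitrary prime $p$. We may therefore assume that $O_{p'}(G)=1$. Then $F^*(G)=PE$, where $P=O_p(G)=F(G)$ and $E=E(G)$. Put $V=P/\Phi(P)$.

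We first bound the rank of $G/P$. Let $C$ be the subgroup of elements of $G$ that centralize $E/Z(E)$ and all the noncentral factors of a $\Gamma$-composition series of $V$. By Lemma \ref{module}(i) and Proposition \ref{chief}, the quotient $G/C$ embeds in
$$\operatorname{Aut}(E/Z(E))\times\mathrm{GL}_{8r^3}(p).$$
So it has $r$-bounded rank by Lemmas \ref{aut} and \ref{linear}. A $p'$-element of $C$ centralizes $P$ by Lemma \ref{coprime}, and it centralizes the perfect group $E$ by the three subgroups lemma. It thus lies in $C_G(F^*(G))\le P$ and is trivial. Hence $C$ is a normal $p$-subgroup, so $C\le P$ and $G/P$ has $r$-bounded rank.

It remains to bound the rank of $P$. In $\overline G=G/\Phi(P)[P,\Gamma]$ the image of $P$ is the central subgroup $V/[V,\Gamma]$, and the quotient by it is $G/P$. By Theorem \ref{quoted}(iii) the derived subgroup of $\overline G$ has $r$-bounded rank. The abelianization of $\overline G$ has rank at most $r$. So $\overline G$, and with it $V/[V,\Gamma]$, has $r$-bounded rank. By Lemma \ref{module}(iii) the dimension of $V$ is then $r$-bounded, that is, $P$ has an $r$-bounded number of generators. Lemma \ref{power} shows that $P$ has $r$-bounded rank, and the theorem follows.
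\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKS} C. Acciarri, R. M. Guralnick, E. Khukhro and P. Shumyatsky, \emph{Rank type conditions on commutators in finite groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2026); arXiv:2404.14599.

\bibitem{AGKS2} C. Acciarri, R. M. Guralnick, E. Khukhro and P. Shumyatsky, \emph{Local--global generation property of commutators in finite $\pi$-soluble groups}, arXiv:2505.03017.

\bibitem{AGKS3} C. Acciarri, R. M. Guralnick, E. Khukhro and P. Shumyatsky, \emph{Rank properties of commutators in finite groups}, arXiv:2609.28309.

\bibitem{AGS} C. Acciarri, R. M. Guralnick and P. Shumyatsky, \emph{Coprime automorphisms of finite groups}, Trans. Amer. Math. Soc. \textbf{375} (2022), 4549--4565; arXiv:2108.00919.

\bibitem{AS} C. Acciarri and P. Shumyatsky, \emph{On the rank of a finite group of odd order with an involutory automorphism}, Monatsh. Math. \textbf{194} (2021), 461--469.

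\bibitem{BBMN} B. J. Birch, R. G. Burns, S. Oates Macdonald and P. M. Neumann, \emph{On the orbit-sizes of permutation groups containing elements separating finite subsets}, Bull. Austral. Math. Soc. \textbf{14} (1976), 7--10.

\bibitem{carter} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, London, 1972.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, Cambridge, 1999.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{gur} R. M. Guralnick, \emph{On the number of generators of a finite group}, Arch. Math. (Basel) \textbf{53} (1989), 521--523.

\bibitem{HLS} J. I. Hall, M. W. Liebeck and G. M. Seitz, \emph{Generators for finite simple groups, with applications to linear groups}, Quart. J. Math. Oxford (2) \textbf{43} (1992), 441--458.

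\bibitem{HI} B. Hartley and I. M. Isaacs, \emph{On characters and fixed points of coprime operator groups}, J. Algebra \textbf{131} (1990), 342--358.

\bibitem{isaacs} I. M. Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{khu} E. I. Khukhro, \emph{Groups with an automorphism of prime order that is almost regular in the sense of rank}, J. London Math. Soc. (2) \textbf{77} (2008), 130--148.

\bibitem{KS} L. A. Kurdachenko and P. Shumyatsky, \emph{The ranks of central factor and commutator groups}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 63--69.

\bibitem{LM} A. Lubotzky and A. Mann, \emph{Powerful $p$-groups. I. Finite groups}, J. Algebra \textbf{105} (1987), 484--505.

\bibitem{luc} A. Lucchini, \emph{A bound on the number of generators of a finite group}, Arch. Math. (Basel) \textbf{53} (1989), 313--317.

\bibitem{tho} J. G. Thompson, \emph{Finite groups with fixed-point-free automorphisms of prime order}, Proc. Nat. Acad. Sci. U.S.A. \textbf{45} (1959), 578--581.

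\end{thebibliography}

\end{document}
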